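\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\hZ}{\widehat{\mathbb Z}}
\newcommand{\bA}{\mathbf A}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dev}{dev}

\title[Lower density of $3$-permutable sets]{The optimal lower density of sets that can be permuted to avoid monotone three-term progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

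\begin{document}

\begin{abstract}
An infinite set of integers is $3$-permutable if it can be listed so that no three-term arithmetic progression occurs as a subsequence. We prove that the largest lower density of such a set is $1/2$, both in $\N$ and in $\Z$. This answers a 1977 question of Davis, Entringer, Graham and Simmons, and disproves the conjecture of LeSaulnier and Vijay that the value in $\N$ is $1/4$. The upper bound holds for upper logarithmic density, and for all orderings that contain no copy of the rationals. For the lower bound, we construct two disjoint $3$-permutable sets, each of natural density $1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1977, Davis, Entringer, Graham and Simmons \cite{DEGS} showed that every permutation of $\N$ contains a three-term arithmetic progression as a subsequence, although any finite set of integers can be arranged to avoid one. An infinite set $A\subset\Z$ is called \emph{$k$-permutable} if it has an enumeration $a_1,a_2,\ldots$, without repetitions, in which no $k$-term arithmetic progression, increasing or decreasing, occurs as a subsequence. The same authors asked how large the lower and the upper density of a $3$-permutable set can be \cite[Questions 4 and 5]{DEGS}.

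This article concerns lower density. For subsets of $\N$ and of $\Z$ it is given, respectively, by
\[
\underline{\mathrm d}(A)=\liminf_{N\to\infty}\frac{|A\cap[1,N]|}{N},\qquad
\underline{\mathrm d}_\Z(A)=\liminf_{N\to\infty}\frac{|A\cap[-N,N]|}{2N+1}.
\]
Let $\beta_\N(k)$ and $\beta_\Z(k)$ be the suprema of these quantities over $k$-permutable sets. For $k\geq4$ both are equal to $1$, by work of Adenwalla \cite{Ad} and Geneson \cite{Ge}, and Ho \cite{Ho} recently proved that $\N$ itself is $4$-permutable. For $k=3$, the best bounds we know of in the literature are the following.

\begin{theorem}[{\cite[Theorem 3]{LV}, \cite[Theorem 8]{Ad}}]
We have $\beta_\N(3)\geq1/4$ and $\beta_\Z(3)\geq3/10$.
\end{theorem}

LeSaulnier and Vijay \cite{LV} conjectured that $\beta_\N(3)=1/4$, and noted that they could not prove even $\beta_\N(3)<1$. They also conjectured that the supremum of the upper densities is $1/2$. Geneson \cite{Ge} refuted the latter conjecture with a set of upper density $2/3$, and recorded that the two lower density parameters remain undetermined. See also \cite{Ka}.

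We determine both parameters, using an idea from the study of infinite sumsets. Extending work of Kousek and Radi\'c \cite{KR}, Charamaras, Kousek, Mountakis and Radi\'c \cite{CKMR} found density thresholds for the pattern $B+B$ in abelian groups. They observe a set at $g$ and at $2g$ simultaneously, as $g$ ranges over the overlap $\Phi_N\cap\Phi_N/2$ of a F\o lner set with its half. Above the threshold, the two observations must have a large common part. Their extremal sets consist of alternate layers for the doubling map.

Doubling governs our problem as well. A fixed $a\in A$ is listed before all large $x\in A$, so $2x-a$ has to be listed before $x$ whenever it belongs to $A$. Our argument applies to a wider class of orderings than enumerations.

\begin{definition}
A linear order $\prec$ on a set $A\subset\Z$ is \emph{chaotic} if there are no $x\prec y\prec z$ in $A$ with $x+z=2y$. It is \emph{scattered} if no subset of $(A,\prec)$ is isomorphic to $(\Q,<)$.
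\end{definition}

Here are the main examples.
\begin{itemize}
\item Enumerations, doubly infinite permutations and well-orders are all scattered. In particular, every $3$-permutable set has a scattered chaotic order.
\item Let $\epsilon_0(n),\epsilon_1(n),\ldots$ be the $2$-adic digits of $n\in\Z$. The \emph{binary order} $\lhd$ compares these sequences lexicographically (see \cite{DEGS,ABJ}). It is chaotic: at the first digit where the terms of a progression do not all agree, the outer terms agree with each other. It is not scattered.
\end{itemize}
Hirose and Saito \cite{HS} characterized the order types of chaotic orders on all of $\N$. Our main theorem restricts the order type on every set of logarithmic density above $1/2$.

\begin{theorem}\label{main}
Let $A\subset\N$ admit a scattered chaotic order. Then the following hold.
\begin{enumerate}
\item For every $R>1$,
\[
\limsup_{N\to\infty}\sum_{n\in A,\ N<n\leq RN}\frac1n\leq\frac12\log R+1.
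\]
\item We have
\[
\underline{\mathrm d}(A)\leq\limsup_{N\to\infty}\frac1{\log N}\sum_{n\in A,\ n\leq N}\frac1n\leq\frac12.
\]
\end{enumerate}
\end{theorem}

In Section \ref{translation} we pass to a limit in which the order becomes a function on a compact abelian group, and reduce the theorem to a statement about the real line. That statement is proved in Section \ref{line}. It provides a long window $J$ in which the position of an integer in the order depends only on its residues. We then apply the doubling argument of \cite{CKMR} on $J\cap J/2$. With logarithmic weights, passing from $J$ to this overlap costs only $\log2$, which leads to the threshold $1/2$.

Our second result, proved in Section \ref{construction}, shows that the threshold is attained by ordinary enumerations.

\begin{theorem}\label{optimal}
There are disjoint $3$-permutable sets $A_0,A_1\subset\Z$ such that $A_i\cap\N$ and $(-A_i)\cap\N$ have natural density $1/2$ for $i=0,1$.
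\end{theorem}

\begin{corollary}\label{beta}
We have $\beta_\N(3)=\beta_\Z(3)=1/2$, and both suprema are attained.
\end{corollary}

The conjectures in \cite{LV} were proposed as a density obstruction to splitting $\N$ into two $3$-permutable sets. Theorem \ref{optimal} shows that two such sets can cover everything outside a set of density zero. It makes no assertion about exact partitions.

Section \ref{necessity} discusses the assumptions of Theorem \ref{main}. Two questions are suggested by the results.

\begin{question}
For $d\geq2$, what is the largest lower density, along the cubes $[-N,N]^d$, of a subset of $\Z^d$ that can be enumerated with no three-term progression as a subsequence?
\end{question}

\begin{question}
Is there a $3$-permutable set $A\subset\N$ with $|A\cap[1,N]|\geq N/2$ for all large $N$?
\end{question}

\medskip\noindent\textbf{Notational conventions.}
We let $\N=\{1,2,\ldots\}$, $e(t)=e^{2\pi it}$ and $t_+=\max(t,0)$. We write $|S|$ for cardinality or Lebesgue measure, according to context, and $\lambda$ for the measure $\mathrm ds/s$ on $(0,\infty)$. The Haar probability measure of any compact abelian group is denoted by $m$, and $\hZ$ is the profinite completion of $\Z$.

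\section{Translation of Theorem \ref{main} to a statement on the real line}\label{translation}

We first reduce everything to part (1) of Theorem \ref{main}. We then build the limit object, state our main result on the real line, Theorem \ref{real}, and show that it implies part (1).

\subsection{Reduction to the first statement of the main theorem}

Assume (1). Cutting $[1,N]$ into windows of ratio $R$, for an integer $R\geq2$, bounds the upper logarithmic density of $A$ by $1/2+1/\log R$, and $R$ is arbitrary. The other inequality in (2) follows from
\[
\sum_{n\in A,\ n\leq N}\frac1n=\sum_{n<N}\frac{|A\cap[1,n]|}{n(n+1)}+O(1).
\]
If $A\subset\Z$ has a scattered chaotic order, then so do $A\cap\N$ and $(-A)\cap\N$. Adding the last identity for these two sets and using (2) gives $\underline{\mathrm d}_\Z(A)\leq1/2$. Since infinite subsets of $3$-permutable sets are $3$-permutable, Corollary \ref{beta} follows from Theorems \ref{main} and \ref{optimal}.

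For the rest of this section, fix a set $A\subset\N$, a chaotic order $\prec$ on $A$, and $R>1$ for which the inequality in (1) fails. We have to show that $\prec$ is not scattered.

\subsection{Ultraproducts and the Kronecker factor}

The limit construction below is standard; compare \cite{Sz}. Choose integers $N_j\to\infty$ so that the sets $A_j=A\cap(N_j,RN_j]$ are nonempty and
\begin{equation}\label{large}
\lim_{j\to\infty}\sum_{n\in A_j}\frac1n>\frac12\log R+1.
\end{equation}
Changing $N_j$ by a factor $1+o(1)$, we may assume that each positive integer divides all but finitely many $N_j$. Fix an integer $L>2R$ and regard $A_j$ as a subset of $X_j=\Z/LN_j\Z$. For elements of $A_j$, the equation $x+z=2y$ holds in $X_j$ if and only if it holds in $\Z$.

Fix a nonprincipal ultrafilter on $\N$, along which limits in $j$ are now taken. Let $X$ and $\bA\subset X$ be the ultraproducts of the $X_j$ and of the $A_j$. Let $\mu$ be the Loeb measure on $X$ \cite{Lo}. The limit of a uniformly bounded sequence of functions on $X_j$ is $\mu$-measurable, and its integral is the limit of their averages. There are homomorphisms
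\[
\xi(x)=\lim_j x_j\in\hZ,\qquad \tau(x)=\lim_j x_j/N_j\in\R/L\Z,
\]
and we identify $\R/L\Z$ with $[0,L)$.

We record the order through the normalized ranks
\[
f_j(n)=\frac{|\{n'\in A_j\colon n'\prec n\}|}{|A_j|},\qquad n\in A.
\]
Put $f(x)=\lim_jf_j(x_j)$ for $x\in\bA$, and $f(a)=\lim_jf_j(a)$ for $a\in A$. The level sets of $f$ on $\bA$ are null. For an open interval $I$ with rational endpoints, let $\bA_I$ be the ultraproduct of the sets $A_j\cap f_j^{-1}(I)$. It agrees with $\bA\cap f^{-1}(I)$ up to a null set.

Each $r\in X$ defines a character $\chi_r(x)=\lim_je(r_jx_j/LN_j)$, and these characters are orthonormal in $L^2(\mu)$. By Bessel's inequality, the indicator of $\bA_I$ has only countably many nonzero Fourier coefficients. Let $\Gamma\leq X$ be a countable subgroup containing all these frequencies for all $I$, the element $\mathbf1=(1,1,\ldots)$, and the torsion subgroup $T\cong\Q/\Z$ of $X$. Let $Z$ be the compact dual of $\Gamma$. Evaluation of characters gives a homomorphism $\pi\colon X\to Z$ that pushes $\mu$ to $m$.

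Since $T$ is divisible, the projection $T\oplus\Z\mathbf1\to T$ extends to $\Gamma$. Thus $\Gamma=T\oplus\Gamma_0$, where $\Gamma_0$ is torsion-free and contains $\mathbf1$. Accordingly,
\[
Z=\hZ\times Z_0,
\]
and the first coordinate of $\pi$ is $\xi$. As $\chi_{\mathbf1}=e(\tau/L)$, the map $\tau$ factors through a continuous surjective homomorphism $Z_0\to\R/L\Z$. We denote it by $\tau$ too, and its kernel by $H$.

\begin{lemma}\label{lines}
There are continuous homomorphisms $\gamma_n\colon\R\to Z_0$ with $\tau(\gamma_n(s))=s\bmod L$ and with the following properties. The map $(h,s)\mapsto h+\gamma_n(s)$ pushes the uniform measure on $H\times[0,L)$ to $m$, and for every $\psi\in L^2(Z)$,
\[
\frac1L\int_0^L\psi(\eta,h+\gamma_n(s))\dd s\longrightarrow\int_{Z_0}\psi(\eta,z)\dd m(z)
\quad\text{in }L^2(\hZ\times H).
\]
\end{lemma}

\begin{proof}
Suppose $qr=p\mathbf1$ with $r\in\Gamma_0$, $q\in\N$ and $p\in\Z$. Since $q\mid N_j$ for large $j$, we have $q\mid p$, and then $r=(p/q)\mathbf1$ because $\Gamma_0$ is torsion-free. So $\Gamma_0/\Z\mathbf1$ is countable and torsion-free, and it embeds in $\R$. Choose homomorphisms $\ell_0,\ell\colon\Gamma_0\to\R$ with $\ell_0(\mathbf1)=1/L$ and $\ker\ell=\Z\mathbf1$. Let $\gamma_n(s)$ be the character $r\mapsto e(s\ell_0(r)+ns\ell(r))$ of $\Gamma_0$.

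If $r\in\Z\mathbf1\setminus\{0\}$, the corresponding character of $Z_0$ has average zero in $s$. If $r\notin\Z\mathbf1$, it has average zero in $h$, and its average in $s$ tends to zero as $n\to\infty$. This proves the first assertion, and the second when $\psi$ is a character. By the first assertion the averaging operators are $L^2$ contractions, so the general case follows.
\end{proof}

We will use the next observation three times.

\begin{lemma}\label{four}
Let $W$ be a set of positive measure in a compact metrizable abelian group. Then the pairs $(x,y)$ with $2x-y,\ x,\ y,\ 2y-x\in W$ form a set of positive measure. If $F\colon W\to\R$ is measurable with null level sets, then $F(x)<F(y)$ for half of these pairs, in measure.
\end{lemma}

\begin{proof}
The function $h\mapsto m((W+h)\cap W\cap(W-h)\cap(W-2h))$ is continuous and is positive at $0$. This gives the first claim. The set of pairs is symmetric and $F(x)\neq F(y)$ almost everywhere, which gives the second.
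\end{proof}

\subsection{A correspondence principle for chaotic orders}

Let $\rho\colon Z\to[0,1]$ be a Borel density of $\pi_*(\mu|_{\bA})$ with respect to $m$, and put $E=\{\rho>0\}$.

\begin{lemma}\label{correspondence}
There is a Borel function $F\colon E\to[0,1]$ with null level sets such that:
\begin{enumerate}
\item $f=F\circ\pi$ almost everywhere on $\bA$;
\item for every $h\in Z$ and almost every $z$ with $z-h,z,z+h\in E$,
\[
\sgn\big(F(z-h)-F(z)\big)=\sgn\big(F(z+h)-F(z)\big),
\]
where $\sgn0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Disintegrate the image of $\mu|_{\bA}$ under $(\pi,f)$ as $\int_E\rho(z)\,\delta_z\times\nu_z\dd m(z)$, where each $\nu_z$ is a probability measure on $[0,1]$. The function $\rho_I(z)=\rho(z)\nu_z(I)$, extended by zero, has the same Fourier coefficients on $\Gamma$ as the indicator of $\bA_I$.

On a compact abelian group, functions $\psi_1,\psi_2,\psi_3$ with values in $[0,1]$ satisfy
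\[
\iint\psi_1(x)\psi_2(y)\psi_3(2y-x)\dd m(x)\dd m(y)
=\sum_r\widehat\psi_1(r)\widehat\psi_2(-2r)\widehat\psi_3(r).
\]
On $X_j$, the terms with $|\widehat\psi_2(-2r)|\leq\varepsilon$ contribute at most $\varepsilon$, and there are at most $2\varepsilon^{-2}$ other terms. Hence the sum commutes with the limit in $j$.

Apply this to the indicators of $A_j\cap f_j^{-1}(I_i)$, where $I_1,I_2,I_3$ are disjoint rational intervals and $I_2$ lies between the other two. The left side is zero because $\prec$ is chaotic. It is therefore zero for $\rho_{I_1},\rho_{I_2},\rho_{I_3}$ on $Z$. Consequently:
\begin{itemize}
\item[$(*)$] for almost all $(x,y)$ with $x,y,2y-x\in E$, there is no strictly monotone triple in $\supp\nu_x\times\supp\nu_y\times\supp\nu_{2y-x}$.
\end{itemize}

We claim that almost every $\nu_z$ is a point mass. Otherwise there are $t\in\Q$ and a set $W\subset E$ of positive measure on which $\nu_z$ charges both $[0,t)$ and $(t,1]$. Since $f$ has null level sets, $\nu_x\times\nu_y$ gives no mass to the diagonal for almost all $(x,y)\in E^2$. By Lemma \ref{four}, choose such a pair with $2x-y,x,y,2y-x\in W$, and with $(*)$ valid for both $(x,y)$ and $(y,x)$. There are distinct $\alpha\in\supp\nu_x$ and $\alpha'\in\supp\nu_y$ below $t$. Exchanging $x$ and $y$ if necessary, assume $\alpha<\alpha'$. As $\supp\nu_{2y-x}$ contains a point above $t$, this contradicts $(*)$.

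Write $\nu_z=\delta_{F(z)}$. This gives (1), and $F$ has null level sets because $f$ does.

Suppose that (2) fails for some $h$. After possibly replacing $h$ by $-h$ and $F$ by $-F$, there are $t\in\Q$ and a set $W$ of positive measure such that every $z\in W$ satisfies $z,z+h,z+2h\in E$ and
\[
F(z)\leq F(z+h)<t<F(z+2h).
\]
By Lemma \ref{four}, we have $x,y,2y-x\in W$ and $F(x)<F(y)$ for a set of pairs of positive measure. For these pairs,
\[
F(x)<F(y+h)<F\big(2(y+h)-x\big),
\]
again contradicting $(*)$.
\end{proof}

\subsection{Reformulation on the real line and the doubling argument}\begin{definition}
Let $D\subset\R$ be a Borel set. A Borel function $g\colon D\to\R$ is \emph{balanced} if
\[
\sgn\big(g(s-t)-g(s)\big)=\sgn\big(g(s+t)-g(s)\big)
\]
for almost all $(s,t)$ with $s-t,s,s+t\in D$.
\end{definition}

The next theorem says that if the logarithmic density exceeds $1/2$, then part of the excess sits on an interval where $g$ is almost constant.

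\begin{theorem}\label{real}
Let $\sigma\colon[1,R]\to[0,1]$ be a Borel function with $\int_1^R(\sigma-\frac12)\dd\lambda>1$, and let $g\colon\{\sigma>0\}\to[0,1]$ be balanced. For every $\varepsilon>0$ there are an interval $J\subset[1,R]$ and $\theta\in[0,1]$ such that
\[
\int_J\Big(\sigma-\frac12\Big)\dd\lambda\geq\frac25
\qquad\text{and}\qquad
\int_J\sigma\,|g-\theta|\dd\lambda\leq\varepsilon.
\]
\end{theorem}

Its proof is given in Section \ref{line}. We first use it to show that $F$ is constant on large parts of many fibres of $Z\to\hZ$. For $\eta\in\hZ$, an interval $J\subset[1,R]$ and $\theta\in[0,1]$, define
\begin{align*}
\ex(\eta,J)&=L\int_{\{z\in Z_0\colon\tau(z)\in J\}}\Big(\rho(\eta,z)-\frac12\Big)\frac{\mathrm dm(z)}{\tau(z)},\\
\dev(\eta,J,\theta)&=L\int_{\{z\in Z_0\colon\tau(z)\in J\}}\rho(\eta,z)\,|F(\eta,z)-\theta|\,\frac{\mathrm dm(z)}{\tau(z)}.
\end{align*}

\begin{lemma}\label{fibres}
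There are an interval $J\subset[1,R]$, a set $Y\subset\hZ$ of positive measure, and a measurable function $\Theta\colon Y\to[0,1]$ with null level sets, such that
\[
\ex(\eta,J)>\tfrac38\quad\text{and}\quad\dev(\eta,J,\Theta(\eta))=0\qquad\text{for all }\eta\in Y.
\]
\end{lemma}

\begin{proof}
For $(\eta,h)\in\hZ\times H$, let $\sigma_n(s)$ and $g_n(s)$ be the values of $\rho$ and $F$ at $(\eta,h+\gamma_n(s))$, where $s\in[1,R]$. By Lemma \ref{correspondence}(2), Lemma \ref{lines} and Fubini's theorem, all $g_n$ are balanced for almost every $(\eta,h)$. By Lemma \ref{lines} and a diagonal argument, we may pass to a subsequence so that, for almost every $(\eta,h)$,
\[
\int_J\Big(\sigma_n-\frac12\Big)\dd\lambda\to\ex(\eta,J),\qquad
\int_J\sigma_n|g_n-\theta|\dd\lambda\to\dev(\eta,J,\theta)
\]
for all rational $J$ and $\theta$. These quantities are uniformly Lipschitz in $\theta$ and in the endpoints of $J$, so the convergence is uniform over all $J$ and $\theta$.

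By \eqref{large}, we have $\ex(\eta,[1,R])>1$ for a set of $\eta$ of positive measure. For almost every such $\eta$, choose a typical $h$ and apply Theorem \ref{real} to $(\sigma_n,g_n)$ with $\varepsilon=1/n$, for large $n$. By compactness, there are $J$ and $\theta$ with $\ex(\eta,J)\geq2/5$ and $\dev(\eta,J,\theta)=0$. Shrink $J$ to a rational interval with $\ex(\eta,J)>3/8$.

One rational interval $J$ then works on a set $Y$ of positive measure. The corresponding value $\theta=\Theta(\eta)$ is a weighted mean of $F(\eta,\cdot)$, so it is measurable in $\eta$. A level set of $\Theta$ of positive measure would give one for $F$.
\end{proof}

We now come to the doubling argument, which adapts \cite{KR,CKMR} to the pair $(x,2x-a)$. The index of $2\hZ$ in $\hZ$ cancels the factor $2$ coming from the dilation.

\begin{lemma}\label{doubling}
Let $a\in A$. For almost every $\eta\in Y$ with $2\eta-a\in Y$, the triple
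\[
\big(f(a),\ \Theta(\eta),\ \Theta(2\eta-a)\big)
\]
is not strictly monotone.
\end{lemma}

\begin{proof}
Suppose that it is strictly monotone on a set $W\subset Y$ of positive measure with $2W-a\subset Y$. On $\tau^{-1}[1,R]\subset X$, consider the measure $\mathrm d\Lambda=L\dd\mu/\tau$. Its image under $(\xi,\tau)$ is $m\times\lambda$. Since $\rho\leq1$, we have $\lambda(J)>3/4>\log2$. So $J'=J\cap J/2$ satisfies $\lambda(J')=\lambda(J)-\log2$. Put
\[
\Omega=\{\xi\in W,\ \tau\in J'\},\qquad\Omega'=\{\xi\in2W-a,\ \tau\in2J'\},
\]
and $\kappa=\frac12\lambda(J)+\frac38-\log2$. Both $J'$ and $2J'$ arise from $J$ by removing an interval of $\lambda$-measure $\log2$. Lemma \ref{fibres} therefore gives
\[
\Lambda(\bA\cap\Omega)\geq\kappa\,m(W),\qquad
\Lambda(\bA\cap\Omega')\geq\kappa\,m(2W-a)=\tfrac12\kappa\,m(W).
\]

The map $x\mapsto2x-a$ is a bijection from $\Omega$ to $\Omega'$. Indeed, on the representatives of the points of $\Omega'$ its inverse is $n\mapsto(n+a)/2$, and $\hZ$ has no torsion. It preserves $\mu$, which comes from counting measure, and it doubles $\tau$. Hence
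\[
\Lambda\{x\in\Omega\colon2x-a\in\bA\}=2\Lambda(\bA\cap\Omega')\geq\kappa\,m(W).
\]
On the other hand,
\[
2\kappa\,m(W)=\Big(\lambda(J')+\frac34-\log2\Big)m(W)>\Lambda(\Omega).
\]
So a set of $x\in\Omega$ of positive measure has both $x\in\bA$ and $2x-a\in\bA$.

For almost every such $x$, Lemmas \ref{correspondence} and \ref{fibres} give $f(x)=\Theta(\xi(x))$ and $f(2x-a)=\Theta(2\xi(x)-a)$. Thus, for some $j$, the progression $a,x_j,2x_j-a$ lies in $A$ and has strictly monotone ranks. This is impossible.
\end{proof}

\begin{proof}[Proof that Theorem \ref{real} implies Theorem \ref{main}]
Suppose that $\prec$ is scattered. The distribution function $\Delta(t)=m\{\eta\in Y\colon\Theta(\eta)<t\}$ is continuous, and $\Delta\circ f$ is weakly increasing on $(A,\prec)$. If its range were dense in $[0,m(Y)]$, choosing one preimage of each value would produce a copy of $\Q$ in $A$. So there is an open interval $I$ with
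\[
f(A)\cap I=\emptyset\qquad\text{and}\qquad m(\Theta^{-1}I)>0.
\]
Write $A=A^-\sqcup A^+$, according to whether $f(a)$ lies below or above $I$.

The set $\xi(\bA)$ is contained in the closure of $A$ in $\hZ$. Since $\rho$ does not vanish on the fibres over $Y$, almost every point of $Y$ lies in this closure too. We may assume that
\[
W=\Theta^{-1}(I)\cap\overline{A^-}
\]
has positive measure. The case of $A^+$ is the same with all inequalities between values of $f$ and $\Theta$ reversed.

By Lemma \ref{four}, there is $t\in\Q$ such that a set of pairs $(\eta,\eta')\in W^2$ of positive measure satisfies $2\eta-\eta'\in W$ and $\Theta(\eta)<t<\Theta(\eta')$. Put $W_1=W\cap\{\Theta<t\}$, $W_2=W\cap\{\Theta>t\}$ and
\[
\Psi(\zeta)=m\{\eta\in W_1\colon2\eta-\zeta\in W_2\}.
\]
The substitution $\zeta=2\eta-\eta'$ shows that $\int_W\Psi\dd m>0$. The function $\Psi$ is continuous, because
\[
|\Psi(\zeta)-\Psi(\zeta')|\leq2m\big((W_2+\zeta)\triangle(W_2+\zeta')\big).
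\]
But $\Psi$ vanishes on $A^-$ by Lemma \ref{doubling}. It therefore vanishes on $W\subset\overline{A^-}$, a contradiction.
\end{proof}

\section{Balanced functions and the proof of the statement on the real line}\label{line}

In Section \ref{countable} we show that a balanced function takes essentially countably many values. Its level sets split into runs, and in Section \ref{runs} we bound the logarithmic measure of all runs other than the first and the last. Theorem \ref{real} is deduced in Section \ref{conclusion}.

\subsection{Level sets of balanced functions}\label{countable}

In a chaotic order, ascents and descents alternate along any arithmetic progression contained in the underlying set. The following consequence is of a familiar kind; compare \cite{DEGS,HS,Ka}.

\begin{lemma}\label{parity}
Consider a chaotic order on an interval of integers. Either the even terms precede the odd terms in every three-term progression with odd difference, or the reverse holds in every such progression.
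\end{lemma}

\begin{proof}
By alternation, we may assume that even terms come first when the difference is $1$. Let $x<y<z$ be a progression where this fails, with odd difference $d\geq3$ as small as possible. Suppose that $y$ is odd; otherwise reverse all the comparisons below. Since the order is chaotic, $y$ precedes both $x$ and $z$. By minimality of $d$, both $x+2$ and $z-2$ precede $y$. So the sequence $x,x+2,\ldots,z$ starts with a descent and ends with an ascent. It has an odd number $d$ of steps, which contradicts alternation.
\end{proof}

\begin{lemma}\label{atoms}
If $g\colon D\to\R$ is balanced, then almost every point of $D$ belongs to a level set of positive measure.
\end{lemma}

\begin{proof}
Suppose not. Discard the level sets of positive measure and rescale around a density point of what remains. We may then assume that all level sets are null and that $|[0,1]\setminus D|<10^{-3}$. Splitting $D\cap[\frac13,\frac23]$ at a median of $g$ gives sets $S_1,S_2$, each of measure greater than $1/7$, such that all values of $g$ on $S_1$ are below all its values on $S_2$.

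Let $Q=200$. Choose $u\in[0,2]$ and $v\in[Q,2Q]$ uniformly and independently, and set $x_k=(k+u)/v$ for $k\in\Z$. For $S\in\{S_1,S_2\}$, the function
\[
u\mapsto\frac2v\sum_{k\text{ even}}1_S\Big(\frac{k+u}v\Big)
\]
has period $2$ and Fourier coefficients $\widehat{1_S}(nv/2)$, $n\in\Z$. Its mean is $|S|$. By Plancherel's theorem, its variance over $(u,v)$ is
\[
\frac1Q\int_Q^{2Q}\sum_{n\neq0}\big|\widehat{1_S}(nv/2)\big|^2\dd v
=\frac2Q\int_\R\big|\widehat{1_S}(\zeta)\big|^2\sum_{|\zeta|/Q\leq n\leq2|\zeta|/Q}\frac1n\dd\zeta
\leq\frac{3|S|}Q.
\]
So the points with even index miss $S$ with probability at most $21/Q$. The same holds for odd indices. The expected number of points $x_k$ in $[0,1]\setminus D$ is at most $2Q\cdot10^{-3}$. As $84/Q+2Q\cdot10^{-3}<1$, with positive probability all the points $x_k\in[0,1]$ lie in $D$, and each of $S_1,S_2$ contains points with indices of both parities.

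Any two distinct points $x_k,x_{k'}$ have an absolutely continuous joint law. Thus, almost surely on this event, the values $g(x_k)$ are distinct and define a chaotic order on the interval $\{k\colon x_k\in[0,1]\}$. Two points of $[\frac13,\frac23]$ are always consecutive terms of a three-term progression in $[0,1]$. Comparing an even index in $S_1$ with an odd index in $S_2$, and then an odd index in $S_1$ with an even index in $S_2$, contradicts Lemma \ref{parity}.
\end{proof}

\subsection{A logarithmic inequality for runs}\label{runs}

\begin{proposition}\label{loginequality}
Let $C_1,\ldots,C_n\subset(0,\infty)$, $n\geq2$, be nonempty compact sets, with $u_i=\min C_i$ and $v_i=\max C_i$. Suppose that for $1\leq i<n$,
\begin{equation}\label{midpoint}
v_i<u_{i+1}\qquad\text{and}\qquad\tfrac12(C_i+C_{i+1})\cap(C_i\cup C_{i+1})=\emptyset.
\end{equation}
Then, with $p_i=(v_i+u_{i+1})/2$,
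\[
\sum_{i=2}^{n-1}\lambda(C_i)\leq\frac12\lambda([p_1,p_{n-1}])+\frac18.
\]
\end{proposition}

Let $b_i=(u_{i+1}-v_i)/2$ be half the length of the $i$th gap. For $2\leq i\leq n-1$, the three sets
\[
C_i,\qquad\tfrac12(C_i+v_{i-1}),\qquad\tfrac12(C_i+u_{i+1})
\]
are disjoint subsets of $[p_{i-1},p_i]$. Let $V_i$ be the complement of their union in this interval.

These disjoint copies show at once that $C_i$ fills at most half of $[p_{i-1},p_i]$ in Lebesgue measure. For $\lambda$ there is an error when the gap on the right is longer than the gap on the left. We bound this error first, and then show that the sets $V_i$ pay for it. We need the following weight, which is constructed in Appendix \ref{appendix}. For a function $\phi$ on $[0,1]$, write
\[
P\phi(x)=\frac12\phi\Big(\frac x2\Big)+\frac12\phi\Big(\frac{1+x}2\Big).
\]

\begin{lemma}\label{weight}
Let $c>0$ and $w(x)=1/(x+c)$. There is a decreasing convex function $\phi$ on $[0,1]$ such that $\phi+P\phi=w$ and $\phi\geq\frac38w$.
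\end{lemma}

\begin{lemma}\label{cell}
For $2\leq i\leq n-1$,
\[
2\lambda(C_i)-\lambda([p_{i-1},p_i])\leq\frac{(b_i-b_{i-1})_+}{4p_i}-\frac34\lambda(V_i).
\]
\end{lemma}

\begin{proof}
Map $[v_{i-1},u_{i+1}]$ affinely and increasingly onto $[0,1]$. Then $\lambda$ becomes $w(x)\dd x$ for some $c>0$. Denote the images of $C_i$, $V_i$ and $[p_{i-1},p_i]$ by $C$, $V$ and $[a,1-b]$, where $a,b\leq1/2$. We have
\[
[a,1-b]=C\sqcup\tfrac12C\sqcup\tfrac12(1+C)\sqcup V.
\]
Integrating $\phi$ over this partition gives $\int_a^{1-b}\phi=\int_Cw+\int_V\phi$. Hence
\begin{equation}\label{identity}
2\int_Cw-\int_a^{1-b}w=\int_a^{1-b}(\phi-P\phi)-2\int_V\phi,
\end{equation}
and $2\int_V\phi\geq\frac34\lambda(V_i)$.

The function $\widetilde\phi(x)=\phi(x)+\phi(1-x)$ is convex and symmetric, so it is nonincreasing on $[0,1/2]$. A change of variables gives
\[
\int_a^{1-a}(\phi-P\phi)=\int_{(1-a)/2}^{1/2}\widetilde\phi-\int_{a/2}^a\widetilde\phi\leq0.
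\]
If $b\leq a$, the part of the integral over $[1-a,1-b]$ is also nonpositive, because $P\phi(x)\geq\phi(\frac x2+\frac14)\geq\phi(x)$ for $x\geq1/2$. If $b>a$, then $P\phi-\phi=w-2\phi\leq w/4$ gives
\[
\int_a^{1-b}(\phi-P\phi)\leq\int_{1-b}^{1-a}(P\phi-\phi)\leq\frac{b-a}4\,w(1-b)=\frac{b_i-b_{i-1}}{4p_i}.
\]
The lemma follows from \eqref{identity}.
\end{proof}

The next proof uses Raikov's inequality \cite{Ra}: nonempty compact subsets $S,S'$ of the circle satisfy $m(S+S')\geq\min(1,m(S)+m(S'))$. Applying it modulo the diameter of one summand is a known device; see \cite{Ru}.

\begin{lemma}\label{payment}
For $2\leq i\leq n-2$, the set $U_i=(V_i\cup V_{i+1})\cap(u_i,u_{i+1})$ satisfies
\[
\lambda(U_i)\geq\frac{(b_i-b_{i-1})_+}{3p_i}.
\]
\end{lemma}

\begin{proof}
Write $C,u,v,p$ for $C_i,u_i,v_i,p_i$, and put $a=b_{i-1}$ and $b=b_i$. We may assume $b>a$. The neighbouring points are $y=v_{i-1}=u-2a$ and $z=u_{i+1}=v+2b$. Let $d=v-u$ and $\delta=(d-2b)_+$.

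The set $U^-=(v,p]\setminus\frac12(C+z)$ is contained in $U_i$. It has measure $b-\frac12|C^*|$, where $C^*=C\cap[v-2b,v]$. The sets $C^*$ and $\frac12(C^*+y)$ are disjoint and lie in an interval of length at most $a+2b+\delta/2$. So $\frac32|C^*|\leq a+2b+\delta/2$, and
\begin{equation}\label{left}
|U^-|\geq\frac{b-a}3-\frac\delta6.
\end{equation}
If $\delta=0$ we are done, since $U^-$ lies to the left of $p$.

Suppose $d>2b$. Then $v>2b$, so $z\leq\frac43p$. Let $B=C_{i+1}\cap[z,z+2b]$. The set $U_i$ contains $[p,z)\setminus\frac12(B+v)$, whence
\begin{equation}\label{right}
|U_i|\geq b-\tfrac12|B|.
\end{equation}
Next, $\frac12(C+B)$ lies in $[\frac12(u+z),z]$. It misses $C\cup C_{i+1}$ by \eqref{midpoint}. It also misses $\frac12(C+y)$ and $\frac12(C_{i+1}+u_{i+2})$, which lie outside that interval. Thus each of its points belongs to $U_i$, to $\frac12(C+z)$ or to $\frac12(B+v)$, and
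\[
|U_i|\geq\tfrac12\big(|C+B|-|C|-|B|\big).
\]
Reduction modulo $d$ preserves the measures of $C$ and $B$. By Raikov's inequality, the image of $C+B$ in $\R/d\Z$ has measure at least $\min(d,|C|+|B|)$. The image of $u+B$ is covered twice, by $u+B$ and $v+B$. Therefore $|C+B|\geq\min(d,|C|+|B|)+|B|$, and
\begin{equation}\label{raikov}
|U_i|\geq\tfrac12\min(d-|C|,|B|).
\end{equation}
By \eqref{right} and \eqref{raikov}, either $|U_i|\geq b/2$ or $|U_i|\geq\frac12(d-|C|)$.

In the first case, $\lambda(U_i)\geq b/(2z)\geq3b/(8p)$, which suffices. In the second case, note that $C$ and $\frac12(C+y)$ are disjoint subsets of $[u-a,v]$. So $\frac32|C|\leq a+d$, and
\[
|U_i|\geq\frac{d-2a}6=\frac{b-a}3+\frac\delta6.
\]
Since $z\leq2p$, combining this with \eqref{left} yields
\[
p\,\lambda(U_i)\geq|U^-|+\tfrac12|U_i\setminus U^-|=\tfrac12\big(|U_i|+|U^-|\big)\geq\frac{b-a}3.\qedhere
\]
\end{proof}

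\begin{proof}[Proof of Proposition \ref{loginequality}]
Sum the inequalities of Lemma \ref{cell}. The sets $U_i$ are disjoint subsets of $\bigcup_iV_i$, so by Lemma \ref{payment} the negative terms cancel the positive terms with $i\leq n-2$. The remaining positive term is at most $b_{n-1}/(4p_{n-1})\leq1/4$.
\end{proof}

\subsection{The proof of Theorem \ref{real}}\label{conclusion}

We may assume $\varepsilon<1/20$. Put $D=\{\sigma>0\}$. By Lemma \ref{atoms} and the Lebesgue density theorem, there are finitely many nonempty compact sets $D_1,\ldots,D_k$ with $\lambda(D\setminus\bigcup_jD_j)\leq\varepsilon$, where the $D_j$ lie in distinct level sets of $g$ and every point of $D_j$ is a density point of its level set.

If $x,y\in D_j$, then $2y-x\notin D_{j'}$ for $j'\neq j$. Otherwise, a set of small perturbations $(x',y')$ of positive measure would satisfy $g(x')=g(y')\neq g(2y'-x')$, and $g$ would not be balanced.

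The sets $D_j$ are at positive distance from one another. Reading their union from left to right therefore splits it into finitely many compact runs $C_1,\ldots,C_n$, each contained in one $D_j$, with consecutive runs in different ones. By the previous paragraph, \eqref{midpoint} holds.

If $n=1$, take $J=[1,R]$. Otherwise, Proposition \ref{loginequality} gives
\[
\int_{p_1}^{p_{n-1}}\Big(\sigma-\frac12\Big)\dd\lambda\leq\frac18+\varepsilon.
\]
So one of the intervals $J=[1,p_1]$ and $J=[p_{n-1},R]$ has
\[
\int_J\Big(\sigma-\frac12\Big)\dd\lambda>\frac12\Big(1-\frac18-\frac1{20}\Big)>\frac25.
\]
In every case $J$ meets only one run. Taking for $\theta$ the value of $g$ on that run completes the proof. \qed

\section{The proof of Theorem \ref{optimal}: optimality of the bound}\label{construction}

The construction has two parts. First, we arrange that the three terms of any progression in $A_i$ have comparable absolute values. For this we take alternate layers under doubling, as in the sumset examples of \cite{KMRR,KR,CKMR} and in \cite{Ge}, with the layers cut into thinner and thinner strips.

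Second, we enumerate the set so that integers of comparable size appear in binary order. To obtain finite blocks, we make the block boundaries depend on the $2$-adic position of an integer, so that the gaps between blocks remove only a set of density zero. Offsetting blocks in different residue classes was used for four-term progressions in \cite{Ad,Ge}.

\subsection{The sets and their density}

For $n\in\Z$ with $|n|\geq2$, write $|n|=2^{k(n)+t(n)}$ with $k(n)\in\N$ and $t(n)\in[0,1)$. Let
\[
\varrho(n)=\sum_{i\geq0}\epsilon_i(n)2^{-i-1}\in[0,1],
\]
and note that $\varrho(n)<\varrho(n')$ implies $n\lhd n'$. Define
\[
\theta(n)=k(n)+t(n)\sqrt{k(n)}+1_{\{n<0\}},\qquad h(n)=\sqrt{k(n)}+\varrho(n).
\]
Let $k_0$ be a sufficiently large absolute constant. Let $G$ be the set of those $n$ with $k(n)\geq k_0$ for which each of $t(n)$, $\theta(n)$ and $h(n)$ is at distance at least $k(n)^{-1/4}$ from $\Z$. For $i=0,1$, put
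\[
A_i=\{n\in G\colon\lfloor\theta(n)\rfloor\equiv i\bmod2\}.
\]

\begin{lemma}\label{density}
The sets $A_i\cap\N$ and $(-A_i)\cap\N$ have natural density $1/2$.
\end{lemma}

\begin{proof}
Consider the $2^k$ consecutive integers of a given sign with $k(n)=k$. The conditions on $t$ and $\theta$ exclude a proportion $O(k^{-1/4})$ of them. So does the condition on $h$: these integers form a complete residue system modulo $2^k$, so their values $\varrho(n)$ can be assigned one to each interval $[j2^{-k},(j+1)2^{-k}]$. Thus $G$ has density one on each half-line.

In the same range, the parity of $\lfloor\theta\rfloor$ alternates on successive real intervals. Apart from the last one, their lengths increase. There are $O(\sqrt k)$ of them, each of length $O(2^k/\sqrt k)$. On any initial part of the range, the counts of the two parities therefore differ by $O(2^k/\sqrt k)$. Summing over $k$ proves the lemma.
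\end{proof}

\subsection{The enumeration}

\begin{lemma}\label{comparable}
Let $x,y,z\in A_i$ satisfy $x+z=2y$ and $|x|\leq|z|$, and put $k=k(z)$. Then $|x|$ and $|y|$ lie in $[\,|z|/k,|z|\,]$.
\end{lemma}

\begin{proof}
The upper bounds are clear. If $|x|<|z|/k$, then $y=\frac z2(1+O(1/k))$. Since $t(z)$ is at distance at least $k^{-1/4}$ from $\Z$, we get $k(y)=k-1$ and $t(y)=t(z)+O(1/k)$. Hence
\[
\theta(y)=\theta(z)-1+O(k^{-1/2}).
\]
If $|y|<|z|/k$, then $x=-z(1+O(1/k))$, and in the same way
\[
\theta(x)=\theta(z)\pm1+O(k^{-1/2}).
\]
As $\theta(z)$ is at distance at least $k^{-1/4}$ from $\Z$ and $k\geq k_0$, in both cases the integer part of $\theta$ has the wrong parity at one of the terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
The sets $A_0,A_1$ are disjoint, and have the required densities by Lemma \ref{density}. Divide $A_i$ into blocks according to the value of $\lfloor h\rfloor$. Each block is finite. List the blocks in increasing order of this value, and list each block in binary order. This is an enumeration of $A_i$.

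Let $n,n'$ be two terms of a progression in $A_i$, and let $k$ be as in Lemma \ref{comparable}. Both $k(n)$ and $k(n')$ lie between $k-O(\log k)$ and $k$, so
\[
\sqrt{k(n')}-\sqrt{k(n)}=O(k^{-1/2}\log k).
\]
If $n$ is in an earlier block than $n'$, the definition of $G$ gives $h(n')-h(n)\geq k^{-1/4}$. Since $k\geq k_0$, it follows that $\varrho(n)<\varrho(n')$, and so $n\lhd n'$. If they are in the same block, they are listed in binary order by definition.

The enumeration thus agrees with $\lhd$ on every three-term progression in $A_i$. Since $\lhd$ is chaotic, no such progression occurs as a subsequence.
\end{proof}

\section{Necessity of the assumptions in the main theorem}\label{necessity}

The binary order on $\N$ shows that Theorem \ref{main} fails for orders that are not scattered. Logarithmic density cannot be replaced by upper natural density, by the example in \cite{Ge}.

Recall that a sequence $(\Phi_N)$ of nonempty finite subsets of $\Z$ is a F\o lner sequence if $|(\Phi_N+a)\setminus\Phi_N|=o(|\Phi_N|)$ for every $a\in\Z$. In \cite{CKMR} it is called \emph{quasi-invariant with respect to doubling} if
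\[
\liminf_{N\to\infty}\frac{|\Phi_N\cap\Phi_N/2|}{|\Phi_N|}>0,\qquad\text{where }\Phi_N/2=\{y\colon2y\in\Phi_N\},
\]
and this property is shown to be necessary for a density threshold for $B+B$. It is necessary in our problem too.

\begin{proposition}
If a F\o lner sequence $(\Phi_N)$ in $\Z$ is not quasi-invariant with respect to doubling, then some $3$-permutable set $A$ has $\limsup_N|A\cap\Phi_N|/|\Phi_N|=1$.
\end{proposition}

\begin{proof}
We choose finite blocks $B_k\subset\Phi_{N_k}$ inductively. Let $S$ be the union of the earlier blocks, and put
\[
B_k=\{y\in\Phi_{N_k}\setminus(2S-S)\colon2y-a\notin\Phi_{N_k}\text{ for all }a\in S\},
\]
where $2S-S=\{2s-s'\colon s,s'\in S\}\supset S$. For each $a$, the number of $y\in\Phi_N$ with $2y-a\in\Phi_N$ is at most $|\Phi_N\cap\Phi_N/2|+|(\Phi_N+a)\setminus\Phi_N|$. So we can choose $N_k>N_{k-1}$ with $|B_k|\geq\frac k{k+1}|\Phi_{N_k}|$.

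List the blocks successively, each in binary order. Suppose that a progression $x,y,z$ occurs as a subsequence, with $z\in B_k$. It is not contained in $B_k$, so $x\in S$. Both $y\in S$ and $y\in B_k$ now contradict the definition of $B_k$.
\end{proof}

\appendix

\section{Properties of the weight function}\label{appendix}

We prove Lemma \ref{weight}. Throughout, $c>0$, $w(x)=1/(x+c)$, and
\[
s_n(x)=\sum_{k\geq0}\frac{(-1)^k}{(x+2^kc)^n},\qquad n\geq1,\ x\geq0.
\]
Oscillating series of this type were studied by Hardy \cite{Ha}.

\begin{lemma}\label{series}
The following hold.
\begin{enumerate}
\item The function $s_n$ is positive and decreasing, and $x^{n+1}s_n(x)$ is increasing.
\item We have $s_2\geq w^2/3$.
\item If $x\leq c$, then $2s_1(x)\geq w(x)$. If $x>c$, then $2s_1(x)\geq w(x)-10^{-4}/x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The series alternates with decreasing terms, and $s_n'=-ns_{n+1}$. With $r_k=x/(x+2^kc)$,
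\[
\big(x^{n+1}s_n(x)\big)'=\sum_{k\geq0}(-1)^k\big((n+1)r_k^n-nr_k^{n+1}\big).
\]
This is nonnegative, because $r_k$ decreases to $0$ and $(n+1)r^n-nr^{n+1}$ increases on $[0,1]$.

(2) By (1), we have $w(x)^2=s_2(x)+\frac14s_2(x/2)\leq3s_2(x)$.

(3) By continuity we may assume $x>0$. Let
\[
q(r)=\frac1{1+r}-\frac1{1+2r},
\]
which is positive, increases on $(0,2^{-1/2}]$ and decreases afterwards. Then
\[
x\big(2s_1(x)-w(x)\big)=\sum_{k\geq0}(-1)^kq(2^kc/x).
\]
If $x\leq c$, the terms decrease and the sum is nonnegative. If $x>c$, the corresponding sum over $k\leq-1$ is nonpositive. It therefore suffices to show that
\[
\mathcal H(u)=\sum_{k\in\Z}(-1)^kq(2^{k+u})
\]
has absolute value at most $10^{-4}$ for all $u\in\R$.

We have $\mathcal H(u+1)=-\mathcal H(u)$. For odd $j$, the Fourier coefficient of $\mathcal H$ at $e^{\pi iju}$ equals
\[
\frac1{\log2}\int_0^\infty q(r)r^{s-1}\dd r=\frac{(1-2^{-s})\pi}{\log2\,\sin\pi s},\qquad s=-\frac{\pi ij}{\log2}.
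\]
Here we used $\int_0^\infty r^{s-1}(1+r)^{-1}\dd r=\pi/\sin\pi s$ for $0<\operatorname{Re}s<1$, and analytic continuation. Since $\pi^2/\log2>14$ and $\sinh14>6\cdot10^5$,
\[
|\mathcal H(u)|\leq\frac{4\pi}{\log2}\sum_{j\geq1\text{ odd}}\frac1{\sinh14j}<10^{-4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{weight}]
The operator $P$ preserves integrals, does not increase the supremum norm, and satisfies $(P\psi)'=\frac12P(\psi')$. So, with $\bar w=\int_0^1w$, the series
\[
\phi=\frac{\bar w}2+\sum_{k\geq0}(-1)^k(P^kw-\bar w)
\]
converges in $C^2[0,1]$, and $\phi+P\phi=w$.

For $x\in[0,1]$ put $t_k=t_k(x)=\frac12+2^{-k-1}x$. Then $t_0\geq x$, and $t_{k+1}=\frac14+\frac12t_k\geq\frac34t_k$. Let $\phi_1=\phi$, $\phi_2=-\phi'$ and $\phi_3=\frac12\phi''$. Iterating $\phi(x)=w(x)-\frac12\phi(t_0)-\frac12\phi(x/2)$ in its last term, and then differentiating, gives
\begin{equation}\label{return}
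\phi_n(x)=s_n(x)-\sum_{k\geq0}(-1)^k2^{-n(k+1)}\phi_n(t_k),\qquad n=1,2,3.
\end{equation}

\emph{Monotonicity and convexity.} Let $n\in\{2,3\}$. The right side of \eqref{return}, as an operator acting on $\phi_n$, is a contraction of $C[0,1]$ with constant $1/(2^n-1)$. We claim that it preserves the nonempty closed set of functions $\psi$ with $(1-2^{-n})s_n\leq\psi\leq s_n$. For such $\psi$, Lemma \ref{series}(1) gives
\begin{equation}\label{ratio}
\psi(t')\leq\frac{(4/3)^{n+1}}{1-2^{-n}}\,\psi(t)\qquad\text{whenever }t'\geq\tfrac34t.
\end{equation}
The constant is $256/81$ for $n=2$ and $2048/567$ for $n=3$. In both cases it is less than $2^n$. So the alternating sum in \eqref{return}, with $\psi$ in place of $\phi_n$, has decreasing terms. It lies between $0$ and $2^{-n}\psi(t_0)\leq2^{-n}s_n(x)$, which proves the claim.

The unique fixed point $\phi_n$ therefore lies in this set. In particular $\phi''>0$, the function $\phi_2$ satisfies \eqref{ratio}, and by Lemma \ref{series}(2),
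\begin{equation}\label{slope}
-\phi'\geq\tfrac34s_2\geq\tfrac14w^2.
\end{equation}

\emph{The lower bound.} For $j\geq1$ let
\[
d_j=\phi(t_j)-\phi(t_{j-1})=\int_{t_j}^{t_{j-1}}\phi_2\geq0.
\]
The substitution $t\mapsto\frac14+\frac12t$ and \eqref{ratio} give $d_{j+1}\leq\frac{128}{81}d_j\leq\frac85d_j$. Summing by parts, and using that $2^{-j}d_j$ decreases, we get
\[
\sum_{k\geq0}\Big(-\frac12\Big)^k\phi(t_k)
=\frac23\Big(\phi(t_0)+\sum_{j\geq1}\Big(-\frac12\Big)^jd_j\Big)
\leq\frac23\Big(\phi(t_0)-\frac{d_1}{10}\Big).
\]
Inserting this in \eqref{return} with $n=1$ yields
\begin{equation}\label{lower}
\tfrac43\phi(x)\geq s_1(x)+\tfrac13\big(\phi(x)-\phi(t_0)\big)+\tfrac1{30}d_1.
\end{equation}
The last two terms are nonnegative. If $x\leq c$, then $\frac43\phi(x)\geq\frac12w(x)$ by Lemma \ref{series}(3).

Suppose $x>c$. If $x\leq1/2$, then $t_0\geq\frac32x$, and \eqref{slope} gives
\[
\phi(x)-\phi(t_0)\geq\frac x2\cdot\frac14\Big(\frac2{5x}\Big)^2=\frac1{50x}.
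\]
If $x\geq1/2$, then $w\geq1/(3x)$ on $[0,1]$, and \eqref{slope} gives
\[
d_1\geq\frac x4\cdot\frac14\Big(\frac1{3x}\Big)^2=\frac1{144x}.
\]
In both cases the last two terms of \eqref{lower} add up to at least $1/(4320x)$. By Lemma \ref{series}(3),
\[
\frac43\phi(x)\geq\frac12w(x)-\frac1{20000x}+\frac1{4320x}\geq\frac12w(x).
\]
Hence $\phi\geq\frac38w$ on $[0,1]$.
\end{proof}

\end{document}
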